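# Exact Strength-Duration Relationship for Short Stimuli in an Excitable Medium

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the strength-duration relationship of a one-dimensional excitable medium stimulated by a current at its end. Bezekci and Biktashev [1] approximated it by expanding around a critical solution, without an error estimate. We find its exact form for short pulses. If the kinetics are asymptotically linear in the voltage, the threshold charge of a pulse of duration $T$ is

$$
Q(T)=Q_0-\bigl(\gamma+o(1)\bigr)\,\frac{\zeta(3/2)}{6\sqrt\pi}\;T^{3/2}\ln\frac1T ,\qquad T\to0 .
$$

The term linear in $T$, which is present in the Weiss and Lapicque–Blair laws, is therefore absent. We prove this unconditionally, with explicit $\gamma$, for smooth bistable equations of this class and for the McKean equation. For multicomponent systems we prove it when the threshold surface is smooth and is crossed transversally. We also determine the curve of the McKean equation at longer durations in the small-threshold limit, and show that for cubic kinetics the threshold charge has no finite limit.

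**Highlights**

- The charge-duration curve of an asymptotically linear cable starts with zero slope, whether the critical solution stands or moves.
- For one-component media, the leading correction depends only on the asymptote of the reaction term.
- In the McKean equation with small threshold, an error-function law holds with an explicit error bound.
- In the cubic FitzHugh–Nagumo system, an igniting current grows at least like $e^{c/T}$.

## 1. Introduction

### 1.1 Motivation

The excitability of a nerve or muscle fibre is commonly summarised by two constants, obtained by fitting a straight line to the threshold charge as a function of pulse duration. It is natural to ask whether the cable equations produce such a line. Short pulses are a good test, because all the classical formulas agree there that the charge grows linearly with duration.

### 1.2 Problem statement

We study $\mathbf u=(V,\mathbf w)\in\mathbb R\times\mathbb R^{d-1}$, $d\ge1$, on the half-line $x>0$, with resting state $\mathbf 0$. A current $I$ enters the voltage equation at $x=0$ for a time $T$, delivering the charge $Q=IT$. We put the origin of time at the **middle** of the pulse and extend the solution evenly in $x$:

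$$
\mathbf u_t=\mathbf D\mathbf u_{xx}+\mathbf f(\mathbf u)+\frac{2Q}{T}\,\mathbf e\,\delta(x)\,\mathrm H\!\left(\tfrac T2-|t|\right),\qquad \mathbf u=\mathbf 0\ \text{ for } t\le-\tfrac T2 . \tag{1}
$$

Here $\mathbf e=(1,0,\dots,0)^\top$, $\mathbf D=\operatorname{diag}(1,D_2,\dots,D_d)$ with $D_i\ge0$, and $\mathrm H$ is the Heaviside function.

We denote the solution by $\mathbf u^T(Q)$. The value $T=0$ stands for the impulse $2Q\mathbf e\,\delta(x)\delta(t)$. The threshold charge $Q(T)$ separates ignition from failure, $I(T)=Q(T)/T$ is the strength-duration curve, and $Q_0=Q(0)$. Norms and the scalar product $\langle\cdot,\cdot\rangle$ are taken over $x>0$.

### 1.3 A brief history of the mathematical approaches

Weiss [2] proposed that $Q(T)$ is a linear function with positive slope. The exponential law of Lapicque [3] and Blair [4] gives

$$
Q(T)=\frac{I_{\rm rh}T}{1-e^{-\lambda_1T}}=\frac{I_{\rm rh}}{\lambda_1}+\frac{I_{\rm rh}}2\,T+O(T^2). \tag{2}
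$$

The passive cable solution of Hodgkin and Rushton [5], combined with a postulated voltage threshold, gives $I\propto1/\operatorname{erf}\sqrt T$. Noble and Stein [6] and Fozzard and Schoenberg [7] stressed that point stimulation of a cable differs from uniform polarisation.

For scalar bistable equations, McKean and Moll [8] and Flores [9] identified the threshold with the stable manifold of a critical nucleus. Sharpness of the threshold was proved in [10–12]. Alfaro, Ducrot and Faye [13] gave rigorous quantitative estimates for stimulation by initial data.

Idris and Biktashev [14] replaced the stable manifold by its tangent space and obtained (2). Quadratic corrections and moving critical solutions were treated in [15] for initial data and in [1] for current pulses. Later work developed fast-slow asymptotics of the ingredients [16] and better rules for positioning the critical pulse [17]. None of these approximations comes with an error bound. We know of no earlier determination of the leading term of $Q(T)-Q_0$.

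### 1.4 Aims

Our aim is to find that term exactly. We expand around the response to an impulse rather than around the critical solution, so the nature of the critical solution plays no part.

Section 2 gives the general theory. Section 3 proves the law unconditionally for one-component systems. Section 4 treats the Hodgkin–Huxley and FitzHugh–Nagumo systems, and Section 5 compares the results with [1]. Two longer proofs are in the appendices.

## 2. Analytical theory

### 2.1 General setting

**Assumption A.** The kinetics have the form

$$
\mathbf f(V,\mathbf w)=V\,\mathbf b(\mathbf w)+\mathbf g(V,\mathbf w),\qquad \mathbf g(0,\mathbf 0)=\mathbf 0 .
$$

The function $\mathbf b$ is bounded, and $\mathbf b,\mathbf g$ are $C^2$ with bounded first and second derivatives. For $V\ge0$ we have $|\partial_V\mathbf g(V,\mathbf 0)|\le C(1+V)^{-2}$.

It follows that the limit $\mathbf g_\infty=\lim_{V\to+\infty}\mathbf g(V,\mathbf 0)$ exists, and that

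$$
|\mathbf f|\le C|\mathbf u|,\qquad |\partial_V\mathbf f|\le C,\qquad |\nabla_{\mathbf w}\mathbf f|\le C(1+|V|). \tag{3}
$$

In this section $t_1>0$ is fixed, $-T/2\le t\le t_1$, and $T$ is small. Estimates are uniform for $Q$ in compact subsets of $(0,\infty)$. We write

$$
L=\ln\frac1T,\qquad \tau=t+T,\qquad \sigma=\frac{t}{TL},\qquad \epsilon=\kappa\,T^{3/2}L,\qquad \kappa=\frac{\zeta(3/2)}{6\sqrt\pi}\approx0.246 .
$$

Let $\mathcal X$ be the space of even functions in $L^1\cap C_0$, with norm $\|\cdot\|_1+\|\cdot\|_\infty$.

### 2.2 Passive response

Put $\mathbf b_0=\mathbf b(\mathbf 0)=(\beta,b_2,\dots,b_d)^\top$ and $P(x,t)=(\pi t)^{-1/2}e^{-x^2/4t}$. The linear system $\mathbf u_t=\mathbf D\mathbf u_{xx}+V\mathbf b_0$ has the unit impulse response $\mathbf U_0=(U_0,\mathbf Y_0)$. It vanishes for $t<0$, and for $t>0$

$$
U_0=e^{\beta t}P(x,t),\qquad Y_{0,i}=b_i\,t\int_0^1e^{\beta t\vartheta}P\bigl(x,[\vartheta+D_i(1-\vartheta)]t\bigr)\,d\vartheta .
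$$

The response to a pulse of unit charge is the time average

$$
\mathbf U_T=(U_T,\mathbf Y_T)=\frac1T\int_{-T/2}^{T/2}\mathbf U_0(x,t-s)\,ds .
$$

These formulas give $\|U_T\|_\infty\le C\tau^{-1/2}$ and $\|\mathbf Y_T\|_\infty\le C\tau^{1/2}$. We also have

$$
\|U_T-U_0\|_1\le CT^2\tau^{-2},\qquad \|\mathbf Y_T-\mathbf Y_0\|_1\le CT^2\tau^{-1}. \tag{4}
$$

For $t\le T$ this follows by bounding each term separately. For $t\ge T$ it follows from Taylor's formula, since the term linear in $s$ averages to zero. In the latter range (4) also holds in the supremum norm, with an extra factor $t^{-1/2}$.

The next lemma, proved in Appendix A, describes how a saturating nonlinearity distinguishes $U_T$ from $U_0$.

**Lemma 1.** *Let $\phi\in C^1[0,\infty)$ satisfy $\phi(0)=0$ and $|\phi'(V)|\le C(1+V)^{-2}$. Put $j=\phi(QU_T)-\phi(QU_0)$. Then*

$$
\|j\|_1\le CT^{1/2}\min\bigl(|\sigma|^{-1/2},|\sigma|^{-3/2}\bigr),\qquad \|j\|_\infty\le C\min(1,\sigma^{-2}). \tag{5}
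$$

*For each fixed $\sigma>0$, as $T\to0$,*

$$
T^{-1/2}\int_0^\infty j\,dx\to\phi(\infty)\,\Theta(\sigma),\qquad \Theta(\sigma)=\sqrt{2\sigma}\,\ln\Bigl(4\sigma\sinh\frac1{4\sigma}\Bigr). \tag{6}
$$

Integration by parts gives

$$
\int_0^\infty\sqrt s\,\ln(1+s^{-2})\,ds=\frac43\int_0^\infty\frac{\sqrt s\,ds}{1+s^2}=\frac{2\sqrt2\,\pi}3 .
$$

Euler's product for $\sinh$ therefore yields

$$
\int_0^\infty\Theta\,d\sigma=\sum_{n\ge1}\int_0^\infty\sqrt{2\sigma}\,\ln\Bigl(1+\frac1{(4\pi n\sigma)^2}\Bigr)d\sigma=\sum_{n\ge1}\frac{\sqrt2}{(4\pi n)^{3/2}}\,\frac{2\sqrt2\,\pi}{3}=\kappa . \tag{7}
$$

At fixed $\sigma$, the Gaussian decay of $U_T$ and $U_0$ shows that $T^{-1/2}j$ tends to zero in $L^1$ outside any neighbourhood of $x=0$. Since $dt=TL\,d\sigma$, dominated convergence and (5)–(7) give, for every bounded continuous $W$,

$$
\int_0^{t_1}\langle W,j\rangle\,dt=\bigl(W(0,0)\,\phi(\infty)+o(1)\bigr)\,\epsilon . \tag{8}
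$$

### 2.3 The equivalent impulse

Write $\mathbf u^T=Q\mathbf U_T+\boldsymbol\rho^T$. The remainder has zero initial data and solves

$$
\boldsymbol\rho^T_t=\mathbf D\boldsymbol\rho^T_{xx}+\mathbf f(Q\mathbf U_T+\boldsymbol\rho^T)-QU_T\mathbf b_0 .
$$

By (3), the Lipschitz constant of the nonlinearity is $O(\tau^{-1/2})$, which is integrable in time even for $T=0$. Picard iteration and Gronwall's inequality give a unique mild solution in $\mathcal X$, continuous in $Q$, with

$$
\|\boldsymbol\rho^T\|_\infty\le C\tau^{1/2},\qquad \|\mathbf w^T\|_\infty\le C\tau^{1/2},\qquad \|V^T\|_\infty\le C\tau^{-1/2}. \tag{9}
$$

For $T=0$ these bounds hold with $\tau=t$, and all quantities vanish for $t<0$.

Fix a charge $Q_0>0$ and an even, bounded, uniformly continuous function $\mathbf W_1$. Let $\mathbf W$ solve the adjoint problem along the impulse response:

$$
-\mathbf W_t=\mathbf D\mathbf W_{xx}+\mathbf J^\top\mathbf W,\qquad \mathbf J=\mathbf f'(\mathbf u^0(Q_0)),\qquad \mathbf W(\cdot,t_1)=\mathbf W_1 . \tag{10}
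$$

Since $|\mathbf J|\le Ct^{-1/2}$, the function $\mathbf W$ is bounded and continuous down to $t=0$. Put $\mathbf W_*=\mathbf W(0,0)$.

**Proposition 1.** *Under Assumption A, let $\mathbf z=\mathbf u^T(Q)-\mathbf u^0(Q_0)$ at time $t_1$. As $T\to0$ and $Q\to Q_0$, we have $\|\mathbf z\|_{\mathcal X}\le C(|Q-Q_0|+TL)$ and*

$$
\langle\mathbf W_1,\mathbf z\rangle=\mathbf W_*\cdot\bigl[(Q-Q_0)\,\mathbf e+\epsilon\,\mathbf g_\infty\bigr]+o(|Q-Q_0|+\epsilon). \tag{11}
$$

Thus the pulse acts as an impulse at its midpoint, together with an extra point source $\epsilon\,\mathbf g_\infty$.

*Proof.* We split

$$
\mathbf z=\mathbf p+Q(\mathbf U_T-\mathbf U_0)+\mathbf r,\qquad \mathbf p=\mathbf u^0(Q)-\mathbf u^0(Q_0),\qquad \mathbf r=\boldsymbol\rho^T-\boldsymbol\rho^0,
$$

with both remainders taken at charge $Q$. By (4), the middle term is $O(T^2)$ in $\mathcal X$ at time $t_1$.

*The term $\mathbf p$.* It solves $\mathbf p_t=\mathbf D\mathbf p_{xx}+\mathbf A_1\mathbf p$, where $\mathbf A_1$ is the mean of $\mathbf f'$ on the segment between the two solutions. By (3) and (9), $|\mathbf A_1|\le Ct^{-1/2}$ and

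$$
\|\mathbf A_1\mathbf U_0\|_{\mathcal X}\le C\|U_0\|_{\mathcal X}+Ct^{-1/2}\|\mathbf Y_0\|_{\mathcal X}\le Ct^{-1/2}.
$$

Gronwall's inequality gives $\|\mathbf p-(Q-Q_0)\mathbf U_0\|_{\mathcal X}\le C|Q-Q_0|\,t^{1/2}$. Pairing with (10),

$$
\langle\mathbf W_1,\mathbf p(t_1)\rangle=(Q-Q_0)\,\mathbf W_*\cdot\mathbf e+\int_0^{t_1}\langle\mathbf W,(\mathbf A_1-\mathbf J)\mathbf p\rangle\,dt .
$$

The norm $\|\mathbf A_1-\mathbf J\|_\infty$ is $O(t^{-1/2})$ and tends to zero for each $t>0$. Hence the integral is $o(|Q-Q_0|)$.

*The term $\mathbf r$.* Here $\mathbf u^0$ is taken at charge $Q$. Put $\tilde{\mathbf u}=(\tilde V,\tilde{\mathbf w})=Q\mathbf U_T+\boldsymbol\rho^0$, so that $\mathbf u^T=\tilde{\mathbf u}+\mathbf r$. Then

$$
\mathbf r_t=\mathbf D\mathbf r_{xx}+\mathbf A_2\mathbf r+\mathbf n,\qquad \mathbf n=\mathbf f(\tilde{\mathbf u})-\mathbf f(\mathbf u^0)-Q(U_T-U_0)\mathbf b_0 ,
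$$

where $\mathbf A_2$ is the mean of $\mathbf f'$ between $\tilde{\mathbf u}$ and $\mathbf u^T$, so $|\mathbf A_2|\le C\tau^{-1/2}$. Explicitly,

$$
\begin{aligned}
\mathbf n={}&Q(U_T-U_0)\,[\mathbf b(\tilde{\mathbf w})-\mathbf b_0]+V^0\,[\mathbf b(\tilde{\mathbf w})-\mathbf b(\mathbf w^0)]\\
&+[\mathbf g(\tilde V,\tilde{\mathbf w})-\mathbf g(\tilde V,\mathbf w^0)]+\int_{QU_0}^{QU_T}\partial_V\mathbf g(y+\rho^0_V,\mathbf w^0)\,dy .
\end{aligned}
$$

Put $\mathbf j=\mathbf g(QU_T,\mathbf 0)-\mathbf g(QU_0,\mathbf 0)$. Assumption A and (9) give

$$
|\mathbf n-\mathbf j|\le C\tau^{1/2}|U_T-U_0|+C|t|^{-1/2}|\mathbf Y_T-\mathbf Y_0| .
$$

Integrating with the bounds of Section 2.2, we find

$$
\int\|\mathbf n-\mathbf j\|_1\,dt\le CT^{3/2}=o(\epsilon),\qquad \int\|\mathbf n-\mathbf j\|_\infty\,dt\le CT . \tag{12}
$$

Lemma 1 applies to each component of $\mathbf j$. By (5), (12) and Gronwall's inequality,

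$$
\|\mathbf r\|_1\le C\epsilon,\qquad \|\mathbf r\|_\infty\le CTL,\qquad \|\mathbf r(0)\|_1\le CT^{3/2}L^{1/2}=o(\epsilon).
$$

Pairing with (10) again,

$$
\langle\mathbf W_1,\mathbf r(t_1)\rangle=\langle\mathbf W(\cdot,0),\mathbf r(0)\rangle+\int_0^{t_1}\langle\mathbf W,\mathbf n\rangle\,dt+\int_0^{t_1}\langle\mathbf W,(\mathbf A_2-\mathbf J)\mathbf r\rangle\,dt .
$$

The first term is $o(\epsilon)$. So is the last, by the dominated convergence argument used for $\mathbf p$. By (8) and (12), the middle term is $(\mathbf W_*\cdot\mathbf g_\infty+o(1))\epsilon$. ∎

### 2.4 The threshold charge

The theory of [1] assumes that ignition and failure are separated by a manifold of codimension one, namely the centre-stable manifold of a critical nucleus, front or pulse. We use the following version, which adds smoothness and transversality.

**Assumption B.** There are $Q_0,t_1>0$ such that, near the state $\mathbf u_1=\mathbf u^0(\cdot,t_1;Q_0)$ in $\mathcal X$, the threshold states form the zero set of a continuous function $\Phi$ with

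$$
\Phi(\mathbf u_1+\mathbf z)=\langle\mathbf W_1,\mathbf z\rangle+O(\|\mathbf z\|_{\mathcal X}^2).
$$

Here $\mathbf W_1$ is bounded and uniformly continuous, and $\mathbf W_*\cdot\mathbf e\ne0$.

By (11), the last condition says that $\Phi$ has nonzero derivative with respect to the charge of the impulse.

**Theorem 1.** *Under Assumptions A and B, there is a neighbourhood of $Q_0$ that contains a threshold charge for every small $T$. All threshold charges in it satisfy*

$$
\boxed{\;Q(T)=Q_0-\bigl(\gamma+o(1)\bigr)\frac{\zeta(3/2)}{6\sqrt\pi}\,T^{3/2}\ln\frac1T,\qquad \gamma=\frac{\mathbf W_*\cdot\mathbf g_\infty}{\mathbf W_*\cdot\mathbf e}\;} \tag{13}
$$

*Proof.* Since $(TL)^2=o(\epsilon)$, Proposition 1 gives

$$
\Phi(\mathbf u^T(\cdot,t_1;Q))=(\mathbf W_*\cdot\mathbf e)(Q-Q_0+\gamma\epsilon)+o(|Q-Q_0|+\epsilon).
$$

This continuous function of $Q$ changes sign across a small fixed interval around $Q_0$. At any zero in that interval we first obtain $Q-Q_0=O(\epsilon)$, and then (13). ∎

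Excitation may instead be detected by a recording, $\langle\mathbf W_1,\mathbf u(t_1)\rangle>c$. Then $\Phi$ is affine, and Assumption B reduces to transversality. By Sard's lemma, this holds for almost every attainable level $c$.

## 3. One component systems

For $d=1$ we write $u$ for $V$. The adjoint solution cancels from (13), leaving

$$
\gamma=g_\infty=\lim_{u\to\infty}\bigl(f(u)-\beta u\bigr).
$$

### 3.1 Smooth bistable kinetics

Let $f$ vanish at $0$, $\theta$ and $1$. Let it be negative on $(0,\theta)\cup(1,\infty)$ and positive on $(\theta,1)$, with $f'(0)<0$ and $\int_0^1f>0$. Let $\hat u$ be the critical nucleus.

We use the following results of Muratov and Zhong [12, Theorems 1–3]. They concern nonnegative, even, bounded data in $L^2$ that are nonincreasing in $|x|$.

- Data of negative energy ignite, that is, $u\to1$ locally uniformly.
- Take a strictly increasing, $L^2$-continuous family of data that starts from zero and contains an igniting member. There is exactly one parameter value at which $u\to\hat u$ uniformly. Below it $u\to0$ uniformly, and above it the solution ignites.

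**Theorem 2.** *If such an $f$ satisfies Assumption A, then $Q(T)$ exists and is unique for every $T\ge0$, and (13) holds with $\gamma=g_\infty$.*

*Proof.* By the maximum principle, the states $u^T(\cdot,t;Q)$ at a fixed time $t>T/2$ form a family of the above kind. Since $f(u)\ge-Cu$, we have $u^T\ge cQU_T$. For large $Q$ this exceeds a wide trapezoid of height one, which has negative energy. Hence $Q(T)$ exists and is unique.

It remains to verify Assumption B. The operator $\partial_x^2+f'(\hat u)$ has essential spectrum $(-\infty,f'(0)]$, and its zero mode $\hat u'$ is odd with a single node. On even functions it therefore has one positive eigenvalue $\lambda_1$, with eigenfunction $\varphi>0$, and the rest of its spectrum is negative and bounded away from zero.

By the stable manifold theorem [18, Ch. 5], $\hat u$ has a $C^2$ local stable manifold of codimension one in the even functions of $C_0$. This manifold contains $u^0(\cdot,t;Q_0)$ for all large $t$. Take $t_1$ large, and let $\Phi$ be a defining function of the manifold composed with the time-one map.

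The derivative of the defining function is a finite measure. The adjoint equation smooths it in unit time to a bounded, uniformly continuous $W_1$. Zeros of $\Phi$ give solutions tending to $\hat u$, so they correspond exactly to threshold charges.

Finally, $W_*=\langle W_1,\psi(t_1)\rangle$, where $\psi=\partial_Qu^0>0$ solves the linearised equation. If $W_*=0$, then $\psi(t_1+1)$ is tangent to the stable manifold, and so $\psi\to0$. But for large $t$,

$$
\frac d{dt}\langle\varphi,\psi\rangle=\bigl\langle\varphi,[\lambda_1+f'(u^0)-f'(\hat u)]\psi\bigr\rangle\ge\frac{\lambda_1}2\langle\varphi,\psi\rangle>0 .
$$

This is a contradiction. ∎

An inward current that saturates, or that reverses at a positive voltage, gives $g_\infty>0$. Then $Q(T)<Q_0$ for small $T>0$: a pulse of positive duration needs **less** charge than an impulse.

### 3.2 McKean equation

#### 3.2.1 Model formulation

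Now let $f(u)=-u+\mathrm H(u-a)$, with $0<a<1/2$ and $\mathrm H(0)=0$. Then $\beta=-1$ and $g_\infty=1$, but Assumption A fails at the jump. With $G=P/2$, the integral form of (1) is

$$
u=QU_T+\mathcal G[\mathrm H(u-a)],\qquad \mathcal G[k](x,t)=\int_{-\infty}^t\!\int_{\mathbb R}e^{-(t-s)}G(x-x',t-s)\,k(x',s)\,dx'\,ds . \tag{14}
$$

We take the minimal solution, which is the increasing limit of the iterations of (14) from zero. It is increasing in $Q$, and both terms of (14) are even and nonincreasing in $|x|$. The excited set $\{u>a\}$ is therefore an interval $|x|<X(t)$.

Ignition means that $u\to1$ locally uniformly, and $Q(T)$ is the infimum of the igniting charges.

A unit source on $(-\ell,\ell)$, acting for a time $s$, produces at $x=\ell$ the response

$$
S_\ell(s)=\int_0^se^{-s'}\int_0^{2\ell}G(x,s')\,dx\,ds',\qquad S_\ell(\infty)=\tfrac12(1-e^{-2\ell}).
$$

**Lemma 2.** *Let $t_0\ge T/2$ be a positive time.*

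*(i) Suppose $u(\ell,t_0)>a$. Let $F(s)$ be the value at $x=\ell$, after time $s$, of the solution of $u_t=u_{xx}-u$ with data $u(\cdot,t_0)$. If $F+S_\ell>a$ for all $s>0$ and $S_\ell(\infty)>a$, then $u$ ignites.*

*(ii) There is $\ell_*$, depending only on $a$, such that $u(\ell_*,t_0)>a$ implies ignition.*

A result of type (ii) goes back to Terman [19].

*Proof.* (i) As long as $u(\ell,\cdot)>a$, we have $u(\ell,t_0+s)\ge F(s)+S_\ell(s)>a$. So this value never falls to $a$, and $\ell'=\liminf X(t)\ge\ell$.

Suppose $\ell'$ is finite. The steady response to a source on $(-\ell',\ell')$ exceeds $a$ at $\ell'$, and hence slightly beyond it. This contradicts the definition of $\ell'$. Thus $X\to\infty$ and $u\to1$.

(ii) Put $\ell_*=2\ell$. Chebyshev's inequality gives

$$
F(s)\ge ae^{-s}\Bigl(1-\frac{2s}{\ell^2}\Bigr),\qquad S_\ell(s)\ge\frac12\int_0^se^{-s'}\Bigl(1-\frac{s'}{2\ell^2}\Bigr)ds' .
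$$

Hence $F+S_\ell-a\ge(1-e^{-s})(\tfrac12-a-2\ell^{-2})$, and (i) applies for large $\ell$. ∎

Part (ii) shows that $Q_0<\infty$. Also $\mathrm H(u-a)\le u/a$, so $u^0\le Qe^{t/a}P$. For small $Q$ the solution is therefore everywhere below $a$ at $t=1$, and $Q_0>0$.

#### 3.2.2 Short pulses

**Theorem 3.** *For every $a\in(0,1/2)$, the McKean equation obeys (13) with $\gamma=1$.*

The proof is in Appendix B. The leading correction is independent of $a$.

#### 3.2.3 The small-threshold limit

Lemma 2 also controls the curve away from $T=0$.

**Theorem 4.** *Let $E=\operatorname{erf}\sqrt T$. Whenever $E^2>8a$,*

$$
\frac aE\le I(T)\le\frac{2a}{E+\sqrt{E^2-8a}}\le\frac aE\Bigl(1+\frac{8a}{E^2}\Bigr). \tag{15}
$$

*Proof.* Put $\Pi(x,s)=\int_0^se^{-s'}P(x,s')\,ds'$. Then $\Pi(0,T)=E$ and $|\Pi_x|\le1$. The maximum of $QU_T$ is $IE$. If $IE\le a$, nothing is ever excited, which gives the lower bound.

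For the upper bound, take $\ell=2I$ and $t_0=T/2$ in Lemma 2(i). Since

$$
\int_0^{2\ell}G(x,s)\,dx\ge\ell\,G(\ell,s)=I\,P(\ell,s),
$$

we have $S_\ell(s)\ge I\,\Pi(\ell,s)$. Also $F(s)\ge I[\Pi(\ell,T+s)-\Pi(\ell,s)]$. Thus $u(\ell,t_0)$, $F+S_\ell$ and $S_\ell(\infty)$ are all at least

$$
I\,\Pi(\ell,T)\ge I(E-2I).
$$

Ignition follows if $I(E-2I)>a$. The middle expression in (15) is the smaller root of the corresponding equality. ∎

Thus, as $a\to0$, the error-function law is exact to leading order, uniformly for all $T\gg a$. It is derived here from the nonlinear dynamics, without postulating that reaching a given voltage causes ignition.

## 4. Multi component systems

### 4.1 Hodgkin–Huxley system

In the model of [20], with depolarisation counted positive, the ionic current is affine in $V$ at fixed gates $m,h,n$. As $V\to+\infty$, up to exponentially small terms,

$$
\alpha_m=0.1(V-25),\qquad \alpha_n=0.01(V-10),\qquad \beta_h=1,\qquad \beta_m=\beta_n=\alpha_h=0 .
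$$

Solutions of (1) keep their gates in $[0,1]$ and their voltage above the potassium reversal potential. After subtracting the resting state and modifying $\mathbf f$ outside this region, Assumption A holds. In the order $(V,m,h,n)$,

$$
\mathbf g_\infty=-\bigl(0,\ 2.5(1-m_r),\ h_r,\ 0.1(1-n_r)\bigr)^\top,
$$

where the subscript $r$ denotes resting values. Proposition 1 therefore applies unconditionally, and (13) applies at any threshold satisfying Assumption B.

### 4.2 FitzHugh–Nagumo system

Two test problems of [1] have cubic kinetics and violate Assumption A:

$$
u_t=u_{xx}+f(u)-v,\qquad v_t=\mu(\alpha u-v),\qquad f(u)=u(u-\theta)(1-u). \tag{16}
$$

Here $0<\theta<1/2$, $\mu>0$ and $\alpha\ge0$. The case $\alpha=0$ is the Zeldovich–Frank-Kamenetsky (ZFK) equation.

For these models $Q_0$ does not exist. The mechanism is due to Brezis and Friedman [21], who showed that cubic absorption in one dimension destroys a Dirac mass.

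**Theorem 5.** *There are $T_0,c>0$ such that $\|u(t)\|_2\to0$ whenever $T\le T_0$ and $\alpha T\ln(2+I)\le c$. Hence, for $T\le T_0$, an igniting current in the FitzHugh–Nagumo system exceeds $e^{c/(\alpha T)}-2$, and no current ignites the ZFK equation.*

*Proof.* Let the pulse occupy $[0,T]$. Let $\psi$ solve $\psi_t=\psi_{xx}-\psi^3/2$ with the same stimulus. Let $\omega$ solve $\omega_t=\omega_{xx}+|v|$ with zero data and no flux. Since $f(u)\operatorname{sgn}u\le2|u|-|u|^3/2$, comparison gives

$$
|u|\le e^{2t}(\psi+\omega).
$$

Three further comparisons bound $\psi$.

- A stationary solution gives $\psi\le2/(x+\sqrt{2/I})$.
- On $x\ge\ell$, the function $(2/\ell)e^{t/\ell^2-(x-\ell)/\ell}$ is then a supersolution. Choosing $\ell=\sqrt t$ gives $\psi\le Ct^{-1/2}e^{-x/\sqrt t}$ for $x\ge\sqrt t$.
- A spatially uniform solution gives $\psi\le(t-T)^{-1/2}$ for $t>T$.

So the mass $\mathcal M=\|\psi\|_1$ is at most $C\ln(2+I)$ for $t\le2T$, and at most $C$ afterwards. For $t\ge2T$ and any $n\ge1$, Hölder's inequality on $x\le n\sqrt t$ yields

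$$
\dot{\mathcal M}\le-\frac{(\mathcal M-Ce^{-n})_+^3}{2n^2t},\qquad\text{whence}\qquad \mathcal M(t)\le Ce^{-n}+\frac n{\sqrt{\ln(t/2T)}} .
$$

Thus $\mathcal M(t)\to0$ as $T\to0$ for each fixed $t>0$, uniformly in $I$. It follows that $\int_0^1\mathcal M\,dt\le CT\ln(2+I)+o(1)$.

We also have $\|v\|_1\le\mu\alpha\int_0^t\|u\|_1$ and $\|\omega\|_1\le\int_0^t\|v\|_1$. Gronwall's inequality and the smoothing of the heat equation give

$$
\|u(1)\|_2+\|v(1)\|_1\le\delta,\qquad \delta=C\alpha T\ln(2+I)+o(1).
$$

For $t\ge1$, write $v=e^{-\mu(t-1)}v(1)+\alpha\mu q$, where $q_t=u-\mu q$ and $q(1)=0$. Put $\mathcal E=\|u\|_2^2+\alpha\mu\|q\|_2^2$. Using $\|u\|_\infty\le\|u\|_{H^1}$, we find

$$
\tfrac12\dot{\mathcal E}\le-(\theta-2\mathcal E^{1/2})\|u\|_{H^1}^2-\alpha\mu^2\|q\|_2^2+\delta e^{-\mu(t-1)}\|u\|_{H^1}.
$$

While $\mathcal E^{1/2}\le\theta/4$, this implies $\dot{\mathcal E}\le-c'\mathcal E+C\delta^2e^{-2\mu(t-1)}$ for some $c'>0$. For small $\delta$ the condition therefore persists, and $\mathcal E\to0$. ∎

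## 5. Discussion

We have found the leading dependence of the threshold charge on duration for a broad class of excitable cables. The results compare with [1] as follows.

- **Short pulses.** The linear theory (2) has initial slope $I_{\rm rh}/2$, whereas the true slope under Assumptions A and B is zero. For one-component media with $g_\infty>0$, the true curve even departs from $Q_0$ in the opposite direction. The other formulas of [1] are smooth in $T$ when finitely many smooth modes are kept and the root is simple, so they cannot produce (13) with $\gamma\neq0$.
- **Dependence on parameters.** It was observed in [1] that the linear theory for the McKean equation deteriorates as $a$ decreases. Its rheobase is the product of $\lambda_1\asymp a^{-2}$ and an overlap integral of order $a^2$, so it remains of order one. By (15), the true rheobase is asymptotic to $a$. The relative error is therefore unbounded.
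- **Cubic kinetics.** The linear theory gives a finite limiting charge, which Theorem 5 excludes.

The absence of a linear term has a simple cause. A medium at rest is invariant under shifts in time, so the first-order effect of spreading an impulse is removed by centring the pulse. Linearisation about the critical solution loses this property, because the resting state is not an equilibrium of the linearised equation.

Some limitations remain. The law (13) is asymptotic, concerns a point electrode, and leaves the number $Q_0$ to be determined separately. We have verified Assumption B for true ignition thresholds only in one-component systems. The Beeler–Reuter and $I_{\rm Na}$-caricature models of [1] are not covered. Electrodes of finite size and media of higher dimension are natural next cases.

## Appendix A. Proof of Lemma 1

For $t>0$, put $y=x^2/4t$ and $\Lambda=\ln(Qe^{\beta t}/\sqrt{\pi t})$. Then $QU_0=e^{\Lambda-y}$ and $dx=\sqrt{t/y}\,dy$.

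**Early times, $\sigma\le1$.** The bound on $\|j\|_\infty$ is trivial. Let $h(V)=V/(1+V)$, so that $|j|\le C|h(QU_T)-h(QU_0)|$. Since $|h(e^\eta)-\mathrm H(\eta)|\le e^{-|\eta|}$, for $s>0$ and $\Lambda'\ge1$ we have

$$
\int_0^\infty h\bigl(e^{\Lambda'-x^2/4s}\bigr)\,dx=2\sqrt{s\Lambda'}+O\bigl(\sqrt{s/\Lambda'}\bigr). \tag{A.1}
$$

For $|t|\le T$ we have $U_T\le CT^{-1/2}e^{-x^2/6T}$. By (A.1), both $h(QU_T)$ and $h(QU_0)$ have integrals $O(\sqrt{TL})$. This suffices, because $|\sigma|\le1/L$.

For $T\le t\le TL$ we have $\Lambda\asymp L$, and both $QU_T$ and $QU_0$ lie between the two functions

$$
\exp\Bigl(\Lambda\pm C-\frac{x^2}{4(t\pm T/2)}\Bigr). \tag{A.2}
$$

Then (A.1) gives $\|j\|_1\le CT\sqrt{L/t}+C\sqrt{t/L}\le CT^{1/2}\sigma^{-1/2}$.

**Later times, $\sigma\ge\sigma_0$ for any fixed $\sigma_0>0$.** Constants may now depend on $\sigma_0$. The ratio $R=U_T/U_0$ is the mean of $e^{\chi(s)}$ over $|s|\le T/2$, where

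$$
\chi(s)=-\beta s-\tfrac12\ln\Bigl(1-\frac st\Bigr)-\frac{ys}{t-s}. \tag{A.3}
$$

Put $\xi=(1+y)T/t$. Then $|\chi|\le C\xi$ and $|\chi(s)-\chi'(0)s|\le C\xi^2$. The linear term has mean zero, so

$$
|\ln R|\le C\min(\xi,\xi^2). \tag{A.4}
$$

Since $-C\le\Lambda\le L$ and $\xi=(1+y)/(\sigma L)$, this implies $|\ln R|\le C+\frac12|\Lambda-y|$ for small $T$. Also $|V\phi'(V)|\le Ce^{-|\ln V|}$. The mean value theorem in the variable $\ln V$ now gives

$$
|j|\le C\Bigl(\frac{1+y}{\sigma L}\Bigr)^2e^{-|\Lambda-y|/2}. \tag{A.5}
$$

Taking the supremum gives $C\sigma^{-2}$. Integrating in $x$ gives $C(\sigma L)^{-2}\sqrt t\,L^{3/2}=CT^{1/2}\sigma^{-3/2}$. This proves (5).

**The limit.** Fix $\sigma$ and put $y=\Lambda+\eta$. As $T\to0$ we have $\Lambda/L\to1/2$. At fixed $\eta$, formula (A.3) gives $\chi(\vartheta T)\to-\vartheta/(2\sigma)$ uniformly for $|\vartheta|\le1/2$. Hence

$$
R\to M=4\sigma\sinh\frac1{4\sigma},\qquad T^{-1/2}\frac{dx}{d\eta}\to\sqrt{2\sigma}. \tag{A.6}
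$$

By (A.5), the range $y<\Lambda/2$ is negligible and dominated convergence applies on the rest. Therefore

$$
T^{-1/2}\int_0^\infty j\,dx\to\sqrt{2\sigma}\int_{\mathbb R}\bigl[\phi(Me^{-\eta})-\phi(e^{-\eta})\bigr]d\eta=\sqrt{2\sigma}\,\phi(\infty)\ln M,
$$

by Frullani's formula. This is (6). ∎

## Appendix B. Proof of Theorem 3

Fix $\nu\ne1$. For $Q$ near $Q_0$, let $u=u^T(Q)$ and $\bar u=u^0(Q+\nu\epsilon)$, with excited half-widths $X$ and $\bar X$. We prove the following for small $T$:

- if $\nu<1$, ignition of $\bar u$ implies ignition of $u$;
- if $\nu>1$, ignition of $u$ implies ignition of $\bar u$.

These statements give $Q(T)\le Q_0-\nu\epsilon$ and $Q(T)\ge Q_0-\nu\epsilon$ respectively. Letting $\nu\to1$ then proves the theorem.

Put $k=\mathrm H(u-a)-\mathrm H(\bar u-a)$, $N=|X-\bar X|=\|k\|_1$ and $t_*=T^{1/10}$. By (14),

$$
z:=u-\bar u=Q(U_T-U_0)-\nu\epsilon U_0+\mathcal G[k].
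$$

Each solution exceeds its passive part by at most $\tau$. While $\tau\le a/2$, the passive part at the edge of the excited set therefore lies in $[a/2,a]$.

**Step 1: early times.** For $|t|\le T$, both half-widths are $O(\sqrt{TL})$. For $T\le t\le TL$, by (A.2), both lie between the values $2\sqrt{(t\pm T/2)(\Lambda\pm C)}$. Hence $N\le CT^{1/2}|\sigma|^{-1/2}$ for $\sigma\le1$.

At fixed $\sigma>0$, (A.6) gives $u\to Me^{-\eta}$ and $\bar u\to e^{-\eta}$. The two edges tend to $\eta=\ln(M/a)$ and $\eta=\ln(1/a)$. Thus

$$
T^{-1/2}(X-\bar X)\to\Theta(\sigma). \tag{B.1}
$$

**Step 2: $TL\le t\le t_*$.** By (A.4), both edges satisfy $y=\Lambda+O(1)$, and $\Lambda\asymp L$. Between the edges, $U_0\asymp1$ and $-\partial_xU_0\ge c\sqrt{L/t}$.

The integral term in $\bar u$ is nonincreasing in $x$. Therefore

$$
|z(X,t)|=|\bar u(\bar X,t)-\bar u(X,t)|\ge c\sqrt{L/t}\;N(t).
$$

Estimating $z(X,t)$ from above with (A.4), we obtain

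$$
N(t)\le C\sqrt{t/L}\,\Bigl[\sigma^{-2}+\epsilon+\int_{-T/2}^t\frac{N(s)\,ds}{\sqrt{t-s}}\Bigr]. \tag{B.2}
$$

Let $N_0=T^{1/2}\min(|\sigma|^{-1/2},|\sigma|^{-3/2})+\epsilon$. Splitting the integral at $s=t/2$ shows that

$$
\sqrt t\int_{-T/2}^t\frac{N_0(s)\,ds}{\sqrt{t-s}}\le C\epsilon .
$$

The number $K=\sup_{t\le t_*}N/N_0$ is finite, because $N$ is bounded and $N_0\ge\epsilon$. By Step 1 and (B.2), it satisfies $K\le C+CKL^{-1/2}$. So $N\le CN_0$ for all $t\le t_*$. With (B.1) and (7), dominated convergence gives

$$
\int_{-T/2}^{\sqrt T}(X-\bar X)\,dt=(1+o(1))\epsilon,\qquad \int_{-T/2}^{\sqrt T}N\,dt\le C\epsilon . \tag{B.3}
$$

**Step 3: the effect of the early sources.** Define

$$
z_*=Q(U_T-U_0)-\nu\epsilon U_0+\mathcal G[k\mathbf 1_{s\le t_*}],\qquad \Omega=\{(x,t):t\ge t_*,\ y\le L/15\}.
$$

We claim that, uniformly on $\Omega$,

$$
z_*=(1-\nu+o(1))\,\epsilon\,U_0 . \tag{B.4}
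$$

There are three contributions to estimate.

- Expanding (A.3) gives $|U_T-U_0|\le C(TL/t_*)^2U_0=o(\epsilon)U_0$.
- Sources with $s\le\sqrt T$ lie in $|x'|\le CT^{1/4}L^{1/2}$. For them, the kernel in (14) equals $\frac12(1+o(1))U_0(x,t)$ on $\Omega$. By (B.3), they contribute $(1+o(1))\epsilon U_0$.
- Sources with $\sqrt T<s\le t_*$ contribute at most
$$
Ce^{-t}\int_{\sqrt T}^{t_*}\frac{N_0(s)\,ds}{\sqrt{t-s}}\le Ce^{-t}t^{-1/2}\bigl(T^{7/4}L^{3/2}+\epsilon t_*\bigr).
$$
This is $o(\epsilon)U_0$, because $U_0\ge ce^{-t}t^{-1/2}T^{1/15}$ on $\Omega$.

Together these prove (B.4).

**Step 4: comparison.** For small $T$, the set $\Omega$ contains every point with $t\ge t_*$ and $|x|\le\ell_*$ at which $u\ge a$ or $\bar u\ge a$. For $t\le a/4$, this follows from $y\le\Lambda+C\le L/20+C$. For $t\ge a/4$, it follows from $y\le\ell_*^2/a$.

Let $\nu<1$, and suppose that $\bar u$ ignites. Let $t_2>t_*$ be the first time at which $\bar u(\ell_*,t)=a$. The compact set

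$$
\mathcal K=\{(x,t):t_*\le t\le t_2,\ \bar u\ge a\}
$$

lies in $\Omega$, so $z_*>0$ on $\mathcal K$.

Suppose that $z\le0$ somewhere on $\mathcal K$, and let $t_3$ be the first time at which this happens. For $t_*\le t<t_3$, the excited set of $u$ contains that of $\bar u$, so $k\ge0$. Hence at time $t_3$, on $\mathcal K$,

$$
z=z_*+\mathcal G[k\mathbf 1_{s>t_*}]\ge z_*>0,
$$

which is a contradiction. Thus $u(\ell_*,t_2)>a$, and $u$ ignites by Lemma 2(ii).

For $\nu>1$ we have $z_*<0$ on $\Omega$, and the same argument applies with $u$ and $\bar u$ interchanged. ∎
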